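\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Logic}{Logic}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Relint}{Relint}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\type}{type}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Opens}{\mathcal{O}}
\newcommand{\Subo}{\mathrm{Sub}_{\mathrm{o}}}
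\newcommand{\Po}{\mathrm{P}_{\mathrm{o}}}
\newcommand{\IPC}{\mathbf{IPC}}
\newcommand{\SFL}{\mathbf{SFL}}
\newcommand{\ua}{{\uparrow}}
\newcommand{\da}{{\downarrow}}
\newcommand{\Ua}{{\Uparrow}}
\newcommand{\tree}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Polyhedral completeness of intermediate logics:\\ the Nerve Criterion by hyperplane cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adam-Day, Bezhanishvili, Gabelaia and Marra showed that the logics of classes of polyhedra are exactly the logics of classes of finite posets closed under taking nerves. Their proof of this Nerve Criterion passes through rational polyhedral geometry. We give a short proof from first principles, based on the fact that one application of the nerve suffices to cut a triangulation along one hyperplane. The only theorem of geometry that we quote says that a polytope is defined by finitely many affine inequalities.

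We also give a short proof of their second main result, the polyhedral completeness of starlike logics. A single induction, which joins cones by strips of simplices, replaces the three poset constructions of the original argument.
\end{abstract}

\section{Introduction}

The open sets of a topological space form a Heyting algebra, and so interpret intuitionistic propositional logic $\IPC$. By the work of McKinsey and Tarski \cite{MT44}, this interpretation cannot tell one Euclidean space of positive dimension from another. Bezhanishvili, Marra, McNeill and Pedrini \cite{BMMP18} obtained a more discriminating semantics by taking the space to be a compact polyhedron and admitting only complements of subpolyhedra as values of formulas. They proved that $\IPC$ remains complete, while the logic of an individual polyhedron now records its dimension.

This raises the question of which intermediate logics are \emph{polyhedrally complete}, that is, determined by some class of polyhedra. Adam-Day, Bezhanishvili, Gabelaia and Marra \cite{ABGM24} answered it in terms of the \emph{nerve} $\N(F)$ of a poset $F$, the poset of its non-empty finite chains. Their \emph{Nerve Criterion} (Theorem~\ref{thm:criterion} below) identifies the polyhedrally complete logics with the logics of $\N$-closed classes of finite posets. The difficulty is to show that the iterated nerves of a single triangulation refute every formula that the polyhedron refutes. In \cite{ABGM24} the nerve is realised as the barycentric subdivision, whose vertices may never meet a given subpolyhedron. To get around this, the authors pass by a PL homeomorphism to a unimodular triangulation, make a second triangulation rational by a theorem of Beynon, apply the De Concini--Procesi Lemma, and convert the resulting Farey subdivisions into barycentric ones.

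In this paper we remove all of these steps. The nerve is realised equally well by choosing an \emph{arbitrary} point in the relative interior of each simplex. Given a hyperplane, we choose the point on the hyperplane whenever we can. No simplex of the resulting subdivision crosses the hyperplane. A valuation of a formula is described by finitely many hyperplanes, so finitely many nerves capture it exactly.

The geometric idea has a long history, and we claim no novelty for it. Zeeman \cite[Ch.~1, Lemma~4]{Zee63} used the freedom in the choice of vertices to show that any triangulation of a polyhedron is refined by an iterated derived subdivision of any other; see also \cite{AI15}. The subdivision adapted to a hyperplane is the \emph{$H$-splitting derived subdivision} of Adiprasito and Benedetti \cite[Definition~3.0.4]{AB20}. Recently Gabelaia and Tognetti \cite{GT26} have used Zeeman's lemma, in its stellar form, to study definability in polyhedral semantics. One could shorten the proof of the Nerve Criterion by quoting Zeeman's lemma together with the simultaneous triangulation theorem \cite[Ch.~2]{RS72}, but this would leave its geometric content inside the citations. Cutting by one hyperplane at a time makes both results unnecessary. Indeed both follow from our argument (Remark~\ref{rem:byproducts}).

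The second main result of \cite{ABGM24} is that all \emph{starlike logics}, Scott's logic among them, are polyhedrally complete (Theorem~\ref{thm:starlike}). There a finite frame is first made graded, by one of two constructions on its tree unravelling, and a third construction then prepares it for taking nerves. We instead build a simplicial complex over the frame directly. From \cite{ABGM24} we take the reading of the axioms as connectedness conditions, the analysis of a chain by its gaps, and the idea of making connections through maximal points; we prove all that we use. As in that paper, the finite model property of starlike logics is quoted from Zakharyaschev \cite{Zak93}.

Sections~\ref{sec:prelim} and~\ref{sec:algebra} set up the semantics, with proofs of the three standard lemmas that we need. Section~\ref{sec:criterion} proves the Nerve Criterion. Section~\ref{sec:starlike}, on which nothing earlier depends, treats starlike logics.

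\section{Preliminaries}\label{sec:prelim}

We follow the terminology of \cite{CZ97} for logic and of \cite{RS72} for polyhedra.

\subsection{Posets and their nerves}

All posets are finite, and are regarded as Kripke frames. We write $\ua x=\{y\mid y\geq x\}$ and $\Ua x=\{y\mid y>x\}$, and $\da S$ for the downward closure of a set $S$. The upsets of a poset $F$ form a topology, whose closure operator is $\da$. The open sets of any space $X$ form a Heyting algebra $\Opens(X)$, with $U\to V=\Int((X\setminus U)\cup V)$. For a poset $F$ this algebra is written $\Up F$, and $\Logic(F)$ is the set of formulas valid in it. The logic of a class is the intersection of the logics of its members.

A map $f\colon G\to F$ is a \emph{p-morphism} if $f[\ua x]=\ua f(x)$ for all $x\in G$. If $f$ is also surjective, then $f^{-1}$ embeds $\Up F$ in $\Up G$, and so $\Logic(G)\subseteq\Logic(F)$.

The \emph{nerve} $\N(F)$ is the set of non-empty chains of $F$, ordered by inclusion.

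\begin{lemma}\label{lem:max}
$\Logic(\N(F))\subseteq\Logic(F)$.
\end{lemma}

\begin{proof}
The map $\max\colon\N(F)\to F$ is monotone and surjective. If $y\geq\max X$, then $X\cup\{y\}$ is a chain above $X$ with maximum $y$. So $\max$ is a p-morphism.
\end{proof}

\subsection{Polyhedra and triangulations}

A \emph{polytope} is the convex hull of a finite subset of $\R^n$, and a \emph{polyhedron} is a finite union of polytopes. Every polytope is the solution set of finitely many inequalities $h\geq0$ with $h\colon\R^n\to\R$ affine \cite[Theorem~1.1]{Zie95}.

A \emph{simplex} $\sigma$ is the convex hull of a non-empty affinely independent set of \emph{vertices}. Its \emph{faces} are the simplices spanned by non-empty sets of its vertices. Its \emph{relative interior} $\Relint\sigma$ consists of the convex combinations of the vertices in which all coefficients are positive. This set is convex, and its closure is $\sigma$.

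A \emph{triangulation} of a polyhedron $P$ is a finite set $\Sigma$ of simplices with union $P$, closed under taking faces, any two of which are disjoint or meet in a common face. We order $\Sigma$ by inclusion. The relative interiors of its simplices partition $P$. The simplex whose relative interior contains $x$ is the \emph{carrier} of $x$.

For a poset $F$, let $(e_x)_{x\in F}$ be the standard basis of $\R^F$. The simplices $\Conv\{e_x\mid x\in X\}$ with $X\in\N(F)$ are faces of one simplex. They form a triangulation, isomorphic to $\N(F)$, of a polyhedron $|F|$ called the \emph{geometric realisation} of $F$.

\subsection{Derived subdivisions}

Let $\Sigma$ be a triangulation of $P$. Choose any point $b_\sigma\in\Relint\sigma$ for each $\sigma\in\Sigma$, and put
\[
b_X=\Conv\{b_\sigma\mid\sigma\in X\}\quad(X\in\N(\Sigma)),\qquad \Sigma'=\{b_X\mid X\in\N(\Sigma)\}.
\]
We call $\Sigma'$ a \emph{derived subdivision} of $\Sigma$.

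\begin{lemma}\label{lem:derived}
For any choice of the points $b_\sigma$, the set $\Sigma'$ is a triangulation of $P$ isomorphic to $\N(\Sigma)$, and $\Relint b_X\subseteq\Relint(\max X)$ for each $X\in\N(\Sigma)$.
\end{lemma}

\begin{proof}
We claim that each $x\in P$ has exactly one expression
\[
x=\sum_{\sigma\in X}r_\sigma b_\sigma,\qquad X\in\N(\Sigma),\quad r_\sigma>0,\quad \sum_{\sigma\in X}r_\sigma=1.
\]
Any such sum lies in $\Relint(\max X)$, so $\max X$ must be the carrier $\tau$ of $x$. We use induction on the dimension of $\tau$. An expression with $X\neq\{\tau\}$ amounts to an equation $x=rb_\tau+(1-r)y$, with $0<r<1$ and $y$ in a proper face of $\tau$, together with an expression for $y$. If $x=b_\tau$ there is no such equation, and $X=\{\tau\}$ gives the only expression. Otherwise there is exactly one, in which $y$ is the point where the ray from $b_\tau$ through $x$ leaves $\tau$; and $y$ has exactly one expression by induction.

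The points $b_\sigma$ for $\sigma\in X$ are affinely independent, since a dependence would give their average a second expression. By existence, the simplices $b_X$ cover $P$. By uniqueness, $b_X\cap b_Y=b_{X\cap Y}$ (with $b_\varnothing=\varnothing$), and $b_X\subseteq b_Y$ holds exactly when $X\subseteq Y$.
\end{proof}

\section{Open subpolyhedra and polyhedral semantics}\label{sec:algebra}

Let $\Subo P$ be the set of complements in $P$ of polyhedra $Q\subseteq P$. A formula is \emph{valid} in $P$ if it evaluates to $P$ in $\Opens(P)$ whenever its variables take values in $\Subo P$. The valid formulas make up $\Logic(P)$. Since $\Subo P$ is a subalgebra of $\Opens(P)$ (see \cite{BMMP18}, or Remark~\ref{rem:byproducts}), this is the same as validity in the Heyting algebra $\Subo P$.

For a triangulation $\Sigma$ of $P$, let $\Po(\Sigma)\subseteq\Subo P$ consist of the complements of unions of simplices of $\Sigma$. The next lemma goes back to \cite[Lemma~4.3]{BMMP18}.

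\begin{lemma}\label{lem:carrier}
$\Po(\Sigma)$ is a subalgebra of $\Opens(P)$ isomorphic to $\Up\Sigma$.
\end{lemma}

\begin{proof}
For $S\subseteq\Sigma$ put $\gamma(S)=\bigcup_{\sigma\in S}\Relint\sigma$. As the relative interiors partition $P$, the map $\gamma$ is an embedding of Boolean algebras. Moreover
\[
\Cl\gamma(S)=\bigcup_{\sigma\in S}\sigma=\gamma(\da S).
\]
So $\gamma$ commutes with closure, hence with interior, and restricts to an embedding of Heyting algebras $\Up\Sigma\to\Opens(P)$. By the same equation, the images of downsets are exactly the unions of simplices. The images of upsets are their complements.
\end{proof}

\section{The Nerve Criterion}\label{sec:criterion}

\begin{theorem}[Nerve Criterion]\label{thm:criterion}
A logic is the logic of a class of polyhedra if and only if it is the logic of a class $\mathbf D$ of finite posets such that $\N(F)\in\mathbf D$ whenever $F\in\mathbf D$.
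\end{theorem}

All the geometry in the proof is contained in the following statement.

\begin{theorem}\label{thm:capture}
Let $\Sigma$ be a triangulation of $P$, and let $Q_1,\dots,Q_m\subseteq P$ be polyhedra. For some $k\geq0$ there is a triangulation $\Delta\cong\N^k(\Sigma)$ of $P$ such that each $Q_i$ is a union of simplices of $\Delta$.
\end{theorem}

\subsection{Cutting along hyperplanes}

Say that a triangulation \emph{respects} an affine function $h$ if the sign of $h$ (positive, zero or negative) is constant on the relative interior of each of its simplices.

\begin{lemma}\label{lem:cut}
For every triangulation $\Sigma$ and affine function $h$, some derived subdivision of $\Sigma$ respects $h$.
\end{lemma}

\begin{proof}
Let $b_\sigma$ be a zero of $h$ in $\Relint\sigma$ if there is one, and any point of $\Relint\sigma$ otherwise. If $h(b_\sigma)>0$, then $h$ has no zero on the convex set $\Relint\sigma$. It is therefore positive there, and non-negative on the closure $\sigma$. Thus $h(b_\tau)\geq0$ for every face $\tau$ of $\sigma$. The case $h(b_\sigma)<0$ is symmetric. Hence along any chain $X$ the numbers $h(b_\sigma)$ are all $\geq0$ or all $\leq0$. The sign of $\sum_{\sigma\in X}r_\sigma h(b_\sigma)$ is then the same for all positive coefficients $r_\sigma$.
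\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capture}]
Write each $Q_i$ as a finite union of polytopes, and let $h_1,\dots,h_k$ be the affine functions in the inequalities defining these polytopes. Starting from $\Sigma$, apply Lemma~\ref{lem:cut} to $h_1,\dots,h_k$ in turn, and call the result $\Delta$. By Lemma~\ref{lem:derived}, $\Delta\cong\N^k(\Sigma)$, and each step continues to respect the functions already treated. So $\Delta$ respects every $h_j$.

Membership in $Q_i$ depends only on the signs of the $h_j$. Hence $Q_i$ is a union of relative interiors of simplices of $\Delta$. Being closed, it is the union of those simplices.
\end{proof}

\begin{corollary}\label{cor:logic}
Every polyhedron $P$ has a triangulation, and for any triangulation $\Sigma$ of $P$,
\[
\Logic(P)=\bigcap_{k\geq0}\Logic(\N^k(\Sigma)).
\]
\end{corollary}

\begin{proof}
Enclose $P$ in a simplex, triangulated by its faces, and apply Theorem~\ref{thm:capture} to the subpolyhedron $P$. The resulting simplices that lie in $P$ triangulate it.

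Each $\N^k(\Sigma)$ is isomorphic to a triangulation of $P$ by Lemma~\ref{lem:derived}, and so validates $\Logic(P)$ by Lemma~\ref{lem:carrier}. Conversely, suppose that $\phi$ is refuted in $P$ by giving its variables the values $P\setminus Q_1,\dots,P\setminus Q_m$. With $\Delta$ as in Theorem~\ref{thm:capture}, these values lie in the subalgebra $\Po(\Delta)\cong\Up\N^k(\Sigma)$. So $\N^k(\Sigma)$ refutes $\phi$.
\end{proof}

\subsection{End of the proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $\mathbf C$ be a class of polyhedra. The posets $\N^k(\Sigma)$, where $k\geq0$ and $\Sigma$ triangulates a member of $\mathbf C$, form a class closed under $\N$. Its logic is $\Logic(\mathbf C)$ by Corollary~\ref{cor:logic}.

Conversely, let $\mathbf D$ be closed under $\N$. The polyhedron $|F|$ has a triangulation isomorphic to $\N(F)$. So Corollary~\ref{cor:logic}, Lemma~\ref{lem:max} and closure under $\N$ give, in that order,
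\[
\bigcap_{F\in\mathbf D}\Logic(|F|)
=\bigcap_{F\in\mathbf D}\,\bigcap_{k\geq1}\Logic(\N^k(F))
=\bigcap_{F\in\mathbf D}\,\bigcap_{k\geq0}\Logic(\N^k(F))
=\Logic(\mathbf D).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:byproducts}
Theorem~\ref{thm:capture} triangulates finitely many subpolyhedra simultaneously, and taking for the $Q_i$ the simplices of a second triangulation gives Zeeman's lemma. It also places any finite subset of $\Subo P$ inside a subalgebra $\Po(\Delta)\cong\Up\N^k(\Sigma)$. Hence $\Subo P$ is a locally finite subalgebra of $\Opens(P)$, and each of its finitely generated subalgebras embeds in some $\Up\N^k(\Sigma)$. This is the main intermediate result of \cite[\S4]{ABGM24}, now with an explicit value of $k$: the number of inequalities needed to describe the complements of the generators.
\end{remark}

\section{Polyhedral completeness of starlike logics}\label{sec:starlike}

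\subsection{Starlike trees and their logics}

A \emph{signature} is a possibly empty sequence $\alpha=(a_1,\dots,a_r)$ of integers with $a_1\geq\dots\geq a_r\geq1$. The \emph{starlike tree} $\tree\alpha$ consists of a root lying below a disjoint union of chains with $a_1,\dots,a_r$ elements. Its Jankov--Fine formula $\chi\tree\alpha$ is refuted by a poset $G$ exactly when some upset of $G$ has a p-morphism onto $\tree\alpha$ \cite[\S9.4]{CZ97}. A \emph{starlike logic} is one of the form
\[
\SFL(\Lambda)=\IPC+\{\chi\tree\alpha\mid\alpha\in\Lambda\},
\]
where $\Lambda$ is any set of signatures not containing $(1,1)$. Scott's logic is the case $\Lambda=\{(2,1)\}$.

\begin{theorem}\label{thm:starlike}
All starlike logics are polyhedrally complete.
\end{theorem}

We use Zakharyaschev's theorem in the form in which it is used in \cite[\S6.3]{ABGM24}: \emph{an extension of $\IPC$ by Jankov--Fine formulas of finite trees is the logic of its finite rooted frames} \cite[Corollary~0.11]{Zak93}.

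The \emph{height} of a poset is one less than the size of its largest chain, and $\depth(y)=\height(\ua y)$. Connectedness refers to the comparability graph, and connected posets are non-empty. The signature $\type(Q)$ of a poset $Q$ lists, for each component of $Q$, the size of its largest chain. Write $(a_1,\dots,a_r)\leq(c_1,\dots,c_s)$ if $r\leq s$ and $a_i\leq c_i$ for all $i\leq r$.

\begin{lemma}\label{lem:type}
A poset $G$ refutes $\chi\tree\alpha$ if and only if $\alpha\leq\type(\Ua x)$ for some $x\in G$.
\end{lemma}

\begin{proof}
Let $f$ be a p-morphism from an upset of $G$ onto $\tree\alpha$, and let $x$ be maximal among the points sent to the root. Then $f$ maps $\Ua x$ onto the union of the $r$ chains. Choose $y_i>x$ sent to the bottom of the $i$th chain. The $y_i$ lie in different components of $\Ua x$, and lifting the $i$th chain gives a chain of $a_i$ elements starting at $y_i$. So $\alpha\leq\type(\Ua x)$.

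Conversely, let $C_1,\dots,C_r$ be distinct components of $\Ua x$ with $\height(C_i)\geq a_i-1$. Send $x$ to the root, each $y\in C_i$ to the point of depth $\min(\depth(y),a_i-1)$ in the $i$th chain, and the rest of $\ua x$ to one maximal point of $\tree\alpha$. The depths occurring in $\ua y$ are exactly $0,\dots,\depth(y)$, so this is a p-morphism from $\ua x$ onto $\tree\alpha$.
\end{proof}

\subsection{Good complexes}

A \emph{complex} is a finite family of non-empty finite sets, closed under non-empty subsets and ordered by inclusion. Its members are \emph{simplices}, and its maximal members are \emph{facets}. It is \emph{pure} if all facets have the same size. Every nerve is a complex.

Until Section~\ref{ssec:end}, fix a finite poset $F$ with root $\bot$.

\begin{definition}
A poset $Q$ is \emph{tame} if it is empty, connected, or a two-element antichain, or if $\type(Q)\leq\type(\Ua x)$ for some $x\in F$. A complex $K$ is \emph{good} if $\Ua\sigma$ is tame for every $\sigma\in K$.
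\end{definition}

Whether $Q$ is tame depends only on $\type(Q)$.

\begin{lemma}\label{lem:valid}
Let $K$ be a good complex with $\height(K)\leq\height(F)$, and let $\alpha\neq(1,1)$. If $F$ validates $\chi\tree\alpha$, then so does $K$.
\end{lemma}

\begin{proof}
Suppose $\alpha\leq\type(\Ua\sigma)$ with $\sigma\in K$. If $\alpha$ has at most one entry, then $\alpha\leq\type(\Ua\bot)$ by the bound on the height. Otherwise $\Ua\sigma$ is not empty, connected or a two-element antichain, so tameness gives $\alpha\leq\type(\Ua x)$ for some $x\in F$. Now apply Lemma~\ref{lem:type}.
\end{proof}

\begin{lemma}\label{lem:nervegood}
The nerve of a good complex $K$ is good, and has the same height as $K$.
\end{lemma}

\begin{proof}
For any poset $Q$, the components of $\N(Q)$ are the nerves of the components of $Q$, and have the same heights. So $\N(Q)$ and $Q$ have the same type and height.

Let $X=\{\sigma_1\subsetneq\dots\subsetneq\sigma_r\}\in\N(K)$ and $\sigma_0=\varnothing$. Define the \emph{gaps} of $X$ by
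\[
G_i=\{\tau\mid\sigma_{i-1}\subsetneq\tau\subsetneq\sigma_i\}\quad(1\leq i\leq r),\qquad G_{r+1}=\Ua\sigma_r.
\]
If $Q$ is their union, then $Y\mapsto Y\setminus X$ is an isomorphism $\Ua X\cong\N(Q)$. So it suffices to show that $Q$ is tame. Elements of different gaps are comparable, so $Q$ is connected if two gaps are non-empty. Otherwise $Q$ equals a single gap. The gap $G_{r+1}$ is tame by hypothesis. For $i\leq r$, the gap $G_i$ is isomorphic to the poset of non-empty proper subsets of $\sigma_i\setminus\sigma_{i-1}$. This is empty, a two-element antichain or connected, according as that set has one, two or more elements.
\end{proof}

It remains to find a good complex of the same height as $F$ with a p-morphism onto $F$.

\subsection{Cones and bridges}

A \emph{labelling} of a complex is a p-morphism from it into $F$. The \emph{cone} with base $L$ and new vertex $v$ as apex is the complex
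\[
vL=L\cup\{\{v\}\}\cup\{\sigma\cup\{v\}\mid\sigma\in L\}.
\]
The facets of $L$ are the \emph{ports} of the cone. When $L\neq\varnothing$, the facets of $vL$ are the sets $\rho\cup\{v\}$ with $\rho$ a port. In that case coning preserves purity and the number of facets. It always raises the height by one.

\begin{lemma}\label{lem:cone}
Let $L$ be a tame, good complex with a labelling $g$ whose image is $\Ua y$ or $\ua y$. Then $vL$ is connected and good, and $g$ extends to a labelling of $vL$ with image $\ua y$. For $\sigma\in L$, the set $\Ua\sigma$ in $vL$ is connected.
\end{lemma}

\begin{proof}
Put $g(\{v\})=y$ and $g(\sigma\cup\{v\})=g(\sigma)$. Then $g[\ua\{v\}]=\ua y$, and for $\sigma\in L$ both $\ua\sigma$ and $\ua(\sigma\cup\{v\})$ have image $\ua g(\sigma)$. So $g$ is a labelling.

The set $\Ua\{v\}$ is isomorphic to $L$, and $\Ua(\sigma\cup\{v\})$ is isomorphic to the strict upset of $\sigma$ in $L$. Both are tame. The set $\Ua\sigma$ in $vL$ is connected, since each of its elements $\tau$ satisfies $\tau\subseteq\tau\cup\{v\}\supseteq\sigma\cup\{v\}$. Likewise $vL$ is connected.
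\end{proof}

In such a labelled cone, the label of a port is a maximal element of $F$. If $y$ is not maximal, then every maximal element above $y$ labels some port.

For $1\leq p\leq q$, the \emph{bridge} $B(p,q)$ is the complex whose facets are the intervals of integers
\[
X_i=\{i,i+1,\dots,n_i\},\qquad n_i=i+\min(p+i,q),\qquad 0\leq i\leq q+1.
\]
Its \emph{joints} are the sets $J_i=X_i\cap X_{i+1}=\{i+1,\dots,n_i\}$ for $0\leq i\leq q$. For example, $B(1,2)$ has facets $01$, $123$, $234$, $345$ and joints $1$, $23$, $34$. The end facets
\[
X_0=\{0\}\cup J_0,\qquad X_{q+1}=J_q\cup\{2q+1\}
\]
are disjoint, with $|J_0|=p$ and $|J_q|=q$. The vertices $0$ and $2q+1$ lie in no other facets. The bridge is connected, has height $q$, and is pure if $p=q$.

\begin{lemma}\label{lem:bridge}
In $B(p,q)$, no joint contains another. If $\sigma$ is a joint, then $\Ua\sigma$ has type $(1,1)$ or $(2,1)$, the latter only if $p<q$. For every other simplex $\sigma$, the set $\Ua\sigma$ is empty or connected.
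\end{lemma}

\begin{proof}
Both endpoints of $X_i$ increase strictly with $i$. So the facets containing a given simplex are consecutive, and those containing $J_i$ are just $X_i$ and $X_{i+1}$. This gives the first claim. It also gives $\type(\Ua J_i)=(n_{i+1}-n_i,1)$, where $n_{i+1}-n_i$ is $1$ or $2$, and is $1$ if $p=q$. If $\sigma$ is not a joint, then any two consecutive facets containing it are linked within $\Ua\sigma$ by their joint.
\end{proof}

\begin{lemma}\label{lem:join}
Let $K_1,\dots,K_m$ be vertex-disjoint labelled cones of height $d\geq1$, obtained from Lemma~\ref{lem:cone}. Let $\rho_i^-\neq\rho_i^+$ be ports of $K_i$ such that $\rho_i^+$ and $\rho_{i+1}^-$ have the same label $t_i$ for $i<m$. Assume that all the $K_i$ are pure, or that posets of type $(2,1)$ are tame. Then $\bigcup_iK_i$ extends to a connected, good, labelled complex $L$ of height $d$ with the same set of labels. The facets of the $K_i$ remain facets of $L$, and $L$ is pure if all the $K_i$ are.
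\end{lemma}

\begin{proof}
For each $i<m$ attach a bridge $B(p,q)$, where $p\leq q\leq d$ are the sizes of $\rho_i^+$ and $\rho_{i+1}^-$. To do so, identify $J_0$ and $J_q$ with these two ports, and $0$ and $2q+1$ with the corresponding apexes. All other vertices of the bridge are fresh. The resulting complex $L$ is connected and has height $d$. If all the $K_i$ are pure, then $p=q=d$ for every bridge, and $L$ is pure.

Call a simplex of $L$ \emph{old} if it belongs to a cone, and \emph{new} otherwise. A new simplex belongs to just one bridge. Each of its old faces lies in one of the two ports to which that bridge is attached. In particular it contains no apex, so the facets of the cones remain facets.

Give the label $t_i$ to all new simplices of the $i$th bridge. Since $t_i$ is maximal in $F$, the p-morphism condition holds at new simplices. It persists at an old simplex $\sigma$: if $\sigma$ lies below a new simplex labelled $t_i$, then $\sigma$ is a face of a port labelled $t_i$, so its own label is at most $t_i$.

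To see that $L$ is good, take $\sigma\in L$. Call a port \emph{used} if a bridge is attached to it. Since $\rho_i^-\neq\rho_i^+$, a used port belongs to just one bridge. There are three cases.
\begin{enumerate}[label=(\alph*)]
\item The simplex $\sigma$ is new, or is a used port. Then $\Ua\sigma$ is the same as in its bridge, and is tame by Lemma~\ref{lem:bridge} and our assumption.
\item The simplex $\sigma$ is a proper face of a used port. Its strict upset in its cone is connected by Lemma~\ref{lem:cone}. In each bridge containing it, $\sigma$ is a proper face of an end joint. So its strict upset there is connected by Lemma~\ref{lem:bridge}, and meets the cone in that joint. The union $\Ua\sigma$ of these sets is connected.
\item The simplex $\sigma$ is old and lies in no used port. Then $\Ua\sigma$ is the same as in its cone, and is tame.\qedhere
\end{enumerate}
\end{proof}

\subsection{The construction}

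Call $F$ a \emph{Scott frame} if it validates $\chi\tree{2,1}$. By Lemma~\ref{lem:type}, in a Scott frame each $\Ua x$ is connected or an antichain. If $F$ is not a Scott frame, then posets of type $(2,1)$ are tame.

\begin{proposition}\label{prop:build}
For each $x\in F$ there is a tame, good complex $L_x$ of the same height as $\Ua x$, with a labelling whose image is $\Ua x$. It has at least two facets unless $x$ is maximal, and it is pure if $F$ is a Scott frame.
\end{proposition}

\begin{proof}
We use induction on $\depth(x)$. If $x$ is maximal, take $L_x=\varnothing$. If $\Ua x$ is a non-empty antichain, take $\max(2,|\Ua x|)$ isolated vertices, mapped onto $\Ua x$.

In the remaining case we construct, for each component $C$ of $\Ua x$, a connected, good complex $L_C$ of the same height $d$ as $C$, labelled with image $C$. If $d=0$, a single vertex will do. So let $d\geq1$.

For each non-maximal $y\in C$, the complex $L_y$ has height less than $d$. Applying Lemma~\ref{lem:cone} one or more times, we obtain a labelled cone $K_y$ of height $d$ with image $\ua y$. It has at least two ports, and it is pure if $F$ is a Scott frame.

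Since $C$ is connected, and any two comparable elements lie below a common maximal one, there is a walk
\[
t_0>y_1<t_1>y_2<\dots>y_m<t_m
\]
in $C$ such that the $t_i$ are maximal and the $y_i$ include all non-maximal elements of $C$. For each $i$, take a fresh copy of $K_{y_i}$, with a port $\rho_i^-$ labelled $t_{i-1}$ and a port $\rho_i^+$ labelled $t_i$. If these are the same port $\rho$, choose another port $\rho'$, and replace this copy by two consecutive copies, with the pairs of ports $(\rho,\rho')$ and $(\rho',\rho)$. Lemma~\ref{lem:join} now joins the cones into the required complex $L_C$. It has at least two facets, and it is pure if $F$ is a Scott frame.

Let $L_x$ be the disjoint union of the $L_C$. It is good, and it is tame because it has the same type as $\Ua x$. It has at least two facets, because some component has $d\geq1$. If $F$ is a Scott frame, then there is only one component, so $L_x$ is pure.
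\end{proof}

\begin{remark}
The two ports of a cone have to be distinct, as two bridges at one port would give its strict upset a third component. The construction of \cite[\S6.8]{ABGM24}, as written in the arXiv version, appears to need a similar precaution. The frame with a root, three atoms, and two maximal points lying above all three atoms validates $\chi\tree{1,1,1}$. That construction, however, places at least three maximal points immediately above one of the atoms. The present proof shows that the theorem is unaffected.
\end{remark}

\subsection{End of the proof of Theorem~\ref{thm:starlike}}\label{ssec:end}

\begin{proof}[Proof of Theorem~\ref{thm:starlike}]
Let $F$ be a finite rooted frame of $\SFL(\Lambda)$, and let $K_F$ be the cone over $L_\bot$. By Proposition~\ref{prop:build} and Lemma~\ref{lem:cone}, $K_F$ is good with respect to $F$, has the same height as $F$, and has a p-morphism onto $F$. By Lemmas~\ref{lem:nervegood} and~\ref{lem:valid}, every $\N^k(K_F)$ validates $\SFL(\Lambda)$.

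Let $\mathbf D$ consist of the posets $\N^k(K_F)$ for all such $F$ and all $k\geq0$. This class is closed under $\N$ and validates $\SFL(\Lambda)$. By Zakharyaschev's theorem, a formula outside $\SFL(\Lambda)$ is refuted by some such $F$, and hence by $K_F$. Thus $\Logic(\mathbf D)=\SFL(\Lambda)$, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\end{document}
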